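\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rel}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\scal}{scal}
\newcommand{\eps}{\varepsilon}
\newcommand{\LC}{\nabla^{LC}}
\newcommand{\spinc}{spin$^c$}

\title[Crowley--Nordstr\"om invariants from a disc bundle]{The Crowley--Nordstr\"om invariants of Aloff--Wallach spaces from a disc bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aleshin's formulas
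\[
\nu(\varphi)=0,\qquad \xi(\varphi)=\frac32kl(k+l)
\]
for homogeneous $G_2$-structures on the Aloff--Wallach spaces $N_{k,l}$, and of the vanishing of $\bar\nu(\varphi)$ when the scalar curvature is positive. The invariants are read off from a disc bundle over the flag manifold $SU(3)/T^2$. No spectra are computed, and the exceptional spaces need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction and main results}

The homotopy invariants $\nu$ and $\xi$ of a $G_2$-structure were defined in \cite{CN15} by means of a spin coboundary. The integer refinement $\bar\nu$ of \cite{CGN} is built from $\eta$ invariants. In \cite{Al}, Aleshin determined all three for the homogeneous, that is $SU(3)$-invariant, $G_2$-structures on the Aloff--Wallach spaces
\[
N_{k,l}=SU(3)/S^1_{k,l},\qquad S^1_{k,l}=\{\diag(z^k,z^l,z^{-k-l}):|z|=1\}.
\]
Our purpose is to give a simpler proof of his result.

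\begin{thm}[{\cite[Theorem 2]{Al}}]\label{thm:main}
Let $k,l$ be any coprime integers, and let $\varphi$ be a homogeneous $G_2$-structure on $N_{k,l}$.
\begin{enumerate}
\item If the metric of $\varphi$ has positive scalar curvature, then $\bar\nu(\varphi)=0$.
\item If $\varphi$ induces the orientation fixed in Section \ref{sect:geom}, then
\[
\nu(\varphi)=0,\qquad \xi(\varphi)=\frac32kl(k+l).
\]
\end{enumerate}
\end{thm}

Our orientation is the one induced by the explicit $3$-form of \cite[Section 4.3]{Al} with positive parameters. Reversing it changes the sign of $\xi$; see Remark \ref{rmk:sign}.

The proof in \cite{Al} rests on Goette's formulas for $\eta$ invariants of homogeneous spaces \cite{Go}. It requires Weyl group sums, a Chern--Simons integral, and a spectral flow obtained by computer algebra. The spaces $N_{1,1}$ and $N_{1,0}$ are handled separately, using the value of the Kreck--Stolz $s$ invariant.

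We use instead that $N_{k,l}$ bounds a disc bundle $W$ over $F=SU(3)/T^2$. This coboundary is not spin, and for that reason it was set aside in \cite[Section 4.2]{Al}. However, an oriented coboundary is enough for $\xi$, and a \spinc{} coboundary is enough for $\bar\nu$. For a suitable homogeneous $G_2$-structure, the tangent bundle of $W$ splits off a line bundle in a way compatible with the $G_2$-structure on the boundary. Every characteristic number that occurs is then a multiple of $m=\int_Fc^3=-3kl(k+l)$, where $c$ is the Euler class of the disc bundle, and the computation becomes
\[
\bar\nu=-\frac m8+\frac m4-\frac m8=0,\qquad \xi=-\frac{7m}8+\frac{3m}8=-\frac m2 .
\]
Apart from the basic properties of the invariants, we rely only on classical results: the theorems of Hirzebruch and Atiyah--Patodi--Singer, and standard curvature formulas. Nothing from \cite{Al} is used.

Several of the ideas have earlier sources. Kreck and Stolz \cite{KS91,KS93} used this disc bundle to compute their own invariants of $N_{k,l}$. The vanishing of the \spinc{} index on such disc bundles goes back to \cite{KS93}; see also \cite{BS,Gd}. We prove the case we need in Lemma \ref{lem:index}. Coboundaries that are \spinc{} or almost complex were used for the generalised Eells--Kuiper invariant in \cite{CN19}, and for $\nu$ and $\xi$ by Wallis \cite{Wa}. Trading the Mathai--Quillen term for a connection that preserves $\varphi$ is a device from \cite[Section 1.3]{CGN}, also used in \cite{Al}.

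In Section \ref{sect2} we express $\xi$ and $\bar\nu$ through coboundaries that need not be spin. Section \ref{sect3} reduces the theorem to a single homogeneous $G_2$-structure. Section \ref{sect4} describes $N_{k,l}$ as a circle bundle, and Section \ref{sect5} completes the proof.

\section{\texorpdfstring{Invariants of $G_2$-structures}{Invariants of G2-structures}}\label{sect2}

Cohomology has real coefficients, and boundaries are oriented with the outward normal first. The model form
\[
dx^1\wedge(dx^{23}+dx^{45}+dx^{67})+\Rel\bigl((dx^2+i\,dx^3)\wedge(dx^4+i\,dx^5)\wedge(dx^6+i\,dx^7)\bigr)
\]
induces the orientation $dx^{1\dots7}$. A $G_2$-structure $\varphi$ on a closed manifold $M^7$ determines a metric $g_\varphi$, a spin structure and, up to sign, a unit spinor $\zeta$.

\subsection{The invariants}

Let $W^8$ be compact and oriented with $\partial W=M$. If $p_1(M)=0$, then $p_1(W)$ is represented by a closed form $\beta$ vanishing near $M$. The number $p_1^2[W]=\int_W\beta^2$ does not depend on the choice of $\beta$.

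\begin{definition}[\cite{CN15,CGN}]
Let $W$ be a spin coboundary of $M$, and let $n$ be the signed number of zeros of a transverse section of $S^+W$ extending $\zeta$. Then
\begin{align*}
\nu(\varphi)&=\chi(W)-2n-3\sigma(W)\mod 48,\\
\xi(\varphi)&=7\bigl(\chi(W)-2n\bigr)+\tfrac38\,p_1^2[W]-\tfrac{45}2\sigma(W)\qquad\text{if }p_1(M)=0,\\
\bar\nu(\varphi)&=2\int_M\zeta^*\psi(\LC)-24\eta(D_M)+3\eta(B_M).
\end{align*}
Here $\psi$ is the Mathai--Quillen current, and $D_M$ and $B_M$ are the Dirac and odd signature operators of $g_\varphi$.
\end{definition}

Both $\nu$ and $\xi$ are homotopy invariants \cite{CN15}. On $G_2$-structures of positive scalar curvature, $\bar\nu$ is locally constant and $\bar\nu\equiv\nu\bmod48$ \cite[Remark 1.7]{CGN}.

\subsection{Characteristic forms}

Write $L_2=\frac1{45}(7p_2-p_1^2)$ and $\widehat A_2=\frac1{5760}(7p_1^2-4p_2)$, and put
\[
P=\tfrac18(4p_2-p_1^2).
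\]
Then
\begin{equation}\label{eq:P}
P=3L_2-48\widehat A_2,\qquad 7P+\tfrac38p_1^2=\tfrac{45}2L_2 .
\end{equation}
We use two standard facts, both recalled in \cite[Sections 1.1--1.2]{CGN}. First, for a metric connection on a spin $8$-manifold $W$, the Euler forms satisfy
\begin{equation}\label{eq:euler}
P=e(TW)-2e(S^+W).
\end{equation}
Second, let $E\to W$ be an oriented Euclidean bundle of rank $8$ with a metric connection. A transverse section $s$ without zeros on $\partial W$ has
\begin{equation}\label{eq:MQ}
\int_We(E)-\int_{\partial W}s^*\psi
\end{equation}
zeros, counted with sign. Moreover $s^*\psi=0$ on each boundary component along which $s$ is parallel.

\subsection{Coboundaries that are not spin}

Let $W$ be a compact oriented coboundary of $M$, with a metric equal to $dt^2+g_\varphi$ on a collar. Call a metric connection $\nabla$ on $TW$ \emph{adapted} to $\varphi$ if, on a collar, it is the product of the trivial connection on $\mathbb R\partial_t$ and a connection $\nabla^\varphi$ on $TM$ that preserves $\varphi$. Such a connection $\nabla^\varphi$ also preserves $\zeta$.

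\begin{prop}\label{prop:cob}
Let $\nabla$ be adapted to $\varphi$.
\begin{enumerate}
\item If $p_1(M)=0$, then
\begin{equation}\label{eq:xi}
\xi(\varphi)=7\int_WP(\nabla)+\tfrac38\,p_1^2[W]-\tfrac{45}2\sigma(W).
\end{equation}
\item Suppose that $g_\varphi$ has positive scalar curvature and that $W$ is \spinc. Give the determinant line bundle a unitary connection, with Chern form $u$. Assume that this bundle has a parallel unit section on a collar, and that the resulting spin structure on $M$ is that of $\varphi$. Then
\begin{equation}\label{eq:nu}
\bar\nu(\varphi)=\int_W\Bigl(P(\nabla)+\tfrac14p_1(\nabla)u^2-\tfrac18u^4\Bigr)-3\sigma(W)+48\ind D_W^+,
\end{equation}
where $D_W^+$ is the \spinc{} Dirac operator with Atiyah--Patodi--Singer boundary conditions.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose first that $W$ is a spin coboundary. The outward normal and $\zeta$ are parallel along $M$, so \eqref{eq:MQ} gives $\chi(W)=\int_We(TW)$ and $n=\int_We(S^+W)$. By \eqref{eq:euler}, $\chi(W)-2n=\int_WP(\nabla)$, and \eqref{eq:xi} is the definition of $\xi$.

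For general $W$, take a spin coboundary $W'$ with an adapted connection built from the same $\nabla^\varphi$. The two connections glue to a connection on the closed oriented manifold $X=W\cup_M(-W')$. Each term on the right of \eqref{eq:xi} is additive under this gluing. For $\sigma$ this is Novikov additivity. For $p_1^2$ it holds because $p_1(X)$ is represented by a form vanishing near $M$. Hence the right-hand sides for $W$ and $W'$ differ by
\[
\int_X\bigl(7P+\tfrac38p_1^2\bigr)-\tfrac{45}2\sigma(X).
\]
This is zero by \eqref{eq:P} and the signature theorem.

(2) Attach the cylinder $Z=[0,1]\times M$ to $W$. Extend $\nabla$ over $Z$ so that $\partial_t$ stays parallel and the connection on $TM$ passes from $\nabla^\varphi$ to $\LC$. The cylinder is spin, its Euler form vanishes, and $\zeta$ is a nowhere vanishing section of $S^+Z$. So \eqref{eq:euler} and \eqref{eq:MQ} give $\int_ZP=-2\int_M\zeta^*\psi(\LC)$. The integral of $P$ over $W\cup Z\cong W$ depends only on the connection near the boundary, and there it is the Levi-Civita connection. Therefore
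\begin{equation}\label{eq:trans}
2\int_M\zeta^*\psi(\LC)=\int_WP(\nabla)-\int_WP(\LC).
\end{equation}
Positive scalar curvature gives $\ker D_M=0$. The index theorems of \cite{APS} for the signature operator and for $D_W^+$, whose index density is $\widehat A\,e^{u/2}$, now read
\begin{align*}
3\eta(B_M)&=\int_W3L_2(\LC)-3\sigma(W),\\
-24\eta(D_M)&=48\ind D_W^+-\int_W\Bigl(48\widehat A_2(\LC)-\tfrac14p_1(\LC)u^2+\tfrac18u^4\Bigr).
\end{align*}
Add these two equations to \eqref{eq:trans}. The terms $P(\LC)$, $L_2(\LC)$ and $\widehat A_2(\LC)$ cancel by \eqref{eq:P}. Since $u$ is closed and vanishes near $M$, we may replace $p_1(\LC)$ by $p_1(\nabla)$. This gives \eqref{eq:nu}.
\end{proof}

\section{\texorpdfstring{Homogeneous $G_2$-structures}{Homogeneous G2-structures}}\label{sect3}

Let $G$ be a compact connected semisimple Lie group with a bi-invariant metric $Q$, and let $H$ be a proper closed connected subgroup. Put $\mathfrak m=\mathfrak h^\perp$.

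\subsection{Scalar curvature}

The next lemma uses the inverse-linear paths of Cheeger's deformation, which Schwachh\"ofer and Tapp \cite{ST} applied to nonnegative sectional curvature. An approach to the same statement through the Ricci flow is given in \cite[Section 5]{Bi}.

\begin{lemma}\label{lem:psc}
The normal metric $Q$ on $G/H$ has positive scalar curvature. Every invariant metric of positive scalar curvature is joined to $Q$ by a path of such metrics.
\end{lemma}

\begin{proof}
Given an invariant metric $g$, choose a $Q$-orthonormal basis $(e_i)$ of $\mathfrak m$ with $g(e_i,e_j)=\delta_{ij}/y_i$. The numbers $c_{ijp}=Q([e_i,e_j],e_p)$ are totally skew. The numbers $b_i=-\tr(\ad e_i)^2$ are positive and satisfy $b_i\ge\sum_{j,p}c_{ijp}^2$. By \cite[Corollary 7.39]{Be},
\[
\scal(g)=\frac12\sum_ib_iy_i-\frac14\sum_{i,j,p}c_{ijp}^2\,\frac{y_iy_j}{y_p}.
\]
Setting all $y_i=1$ shows that $\scal(Q)>0$.

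The invariant metric $g_t=(g^{-1}+tQ^{-1})^{-1}$, $t\ge0$, is obtained by replacing each $y_i$ with $y_i+t$. Writing $y_i$ for these new values, we find
\[
\frac d{dt}\scal(g_t)=\scal(Q)+\frac14\sum_{i,j,p}c_{ijp}^2\,\frac{(y_p-y_i)(y_p-y_j)}{y_p^2}.
\]
Symmetrising in $i,j,p$ shows that the sum is nonnegative, by Schur's inequality
\[
\frac{(x-y)(x-z)}{x^2}+\frac{(y-x)(y-z)}{y^2}+\frac{(z-x)(z-y)}{z^2}\ge0 .
\]
(If $0<x\le y\le z$, the first term dominates the second and the third is nonnegative.) So $\scal(g_t)$ increases with $t$. If $\scal(g)>0$, then $(1+t)g_t$, $t\in[0,\infty]$, is the required path from $g$ to $Q$.
\end{proof}

\subsection{\texorpdfstring{Paths of $G_2$-structures}{Paths of G2-structures}}

\begin{lemma}\label{lem:path}
Let $\dim G/H=7$. Two invariant $G_2$-structures $\varphi,\varphi'$ with the same orientation are joined by a path of invariant $G_2$-structures. If both have positive scalar curvature, the path can be chosen to have positive scalar curvature.
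\end{lemma}

\begin{proof}
Join $g_\varphi$ to $g_{\varphi'}$ by a path of invariant metrics $g_t$, using Lemma \ref{lem:psc} in the second case. On $\mathfrak m$ write $g_t=g_\varphi(A_t\,\cdot,A_t\,\cdot)$, with $A_t$ positive and $g_\varphi$-symmetric. Then $A_t$ commutes with $H$, so $A_t^*\varphi$ is a path of invariant $G_2$-structures with metrics $g_t$. We may therefore assume that $g_\varphi=g_{\varphi'}$.

The $G_2$-forms on $\mathfrak m$ with a given metric and orientation make up the space $SO(7)/G_2=\mathbb P(\Delta)$, where $\Delta$ is the real spin representation. Since $H$ is connected and $\mathfrak h$ acts on $\Delta$ by skew endomorphisms, a line is fixed by $H$ exactly when it is annihilated by $\mathfrak h$. The fixed set is thus the projective space $\mathbb P(\Delta^{\mathfrak h})$, which is connected.
\end{proof}

\section{\texorpdfstring{Aloff--Wallach spaces $N_{k,l}$}{Aloff--Wallach spaces}}\label{sect4}

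\subsection{The circle bundle over the flag manifold}\label{sect:geom}

Let $T\subset SU(3)$ be the diagonal torus and $F=SU(3)/T$. The tangent space of $F$ at the base point consists of the matrices $X\in\mathfrak{su}(3)$ with zero diagonal. It has complex coordinates
\[
(z_1,z_2,z_3)=\sqrt2\,(X_{12},X_{23},X_{31}),
\]
on which $\diag(t_1,t_2,t_3)$ acts by the characters $t_1/t_2$, $t_2/t_3$, $t_3/t_1$. Their product is $1$, so
\[
\omega=\frac i2\sum_j dz_j\wedge d\bar z_j,\qquad \Omega=dz_1\wedge dz_2\wedge dz_3
\]
define an invariant $SU(3)$-structure on $F$. Its metric $g_F$ is the normal metric for $Q(X,Y)=-\tr XY$, and has constant scalar curvature $s_F>0$. We orient $F$ by $\omega^3$.

As $k$ and $l$ are coprime, $S^1_{k,l}$ is the kernel of the character $t_1^{-l}t_2^k$ of $T$. So $N_{k,l}$ is the unit circle bundle of the associated line bundle $\mathcal L\to F$. Let $i\theta$ be the invariant connection form. We orient $N_{k,l}$ by $\theta\wedge\omega^3$. For each $a>0$,
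\[
\varphi_a=a\,\theta\wedge\omega+\Rel\Omega
\]
is a homogeneous $G_2$-structure with this orientation and with metric $a^2\theta^2+g_F$. Replacing $(k,l)$ by $(-k,-l)$ gives the same homogeneous space with the opposite orientation. Since $N_{k,l}$ is simply connected, it has only one spin structure for each orientation.

\subsection{Cohomology of the flag manifold}

Let $x_j\in H^2(F)$ be the Chern class of the line bundle associated with $t_j$, and put $c=c_1(\mathcal L)=kx_2-lx_1$.

\begin{lemma}\label{lem:coh}
We have $p_1(F)=0$ and
\[
m:=\int_Fc^3=-3kl(k+l).
\]
The form $(x,y)\mapsto\int_Fxyc$ on $H^2(F)$ has signature $0$.
\end{lemma}

\begin{proof}
By Borel's theorem, $H^*(F)$ is the quotient of $\mathbb R[x_1,x_2,x_3]$ by the symmetric polynomials of positive degree. In particular $x_1^3=x_2^3=0$ and $x_1^2x_2=-x_1x_2^2$. The Chern roots of $TF$ are $x_1-x_2$, $x_2-x_3$, $x_3-x_1$. The sum of their squares is symmetric, so $p_1(F)=0$. Their product is $6x_1x_2^2$, and $\chi(F)=6$, so $\int_Fx_1x_2^2=1$. In the basis $x_1,x_2$ the form therefore has matrix
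\[
\begin{pmatrix}-k&k+l\\ k+l&-l\end{pmatrix}.
\]
The determinant is $-(k^2+kl+l^2)<0$, so the signature is $0$. Evaluating the form on $(c,c)$ gives $-kl^2-2kl(k+l)-k^2l=-3kl(k+l)$.
\end{proof}

Since $TN_{k,l}$ is stably the pull-back of $TF$, we also have $p_1(N_{k,l})=0$. Hence $\xi$ is defined.

\section{Computations of the invariants}\label{sect5}

\subsection{The disc bundle}

For $0<\eps<1$ let $\pi\colon W\to F$ be the disc bundle of radius $3/\eps$ in $\mathcal L$, with radial coordinate $r$. The connection on $\mathcal L$ gives a splitting
\[
TW=V\oplus\pi^*TF,\qquad V=\pi^*\mathcal L .
\]
Thus $W$ is almost complex, with oriented boundary $N_{k,l}$. As $\Omega$ trivialises $\det TF$, the associated \spinc{} structure has determinant line bundle $V$. Away from the zero section, $V$ has a tautological unit section $\tau$.

Let $b(t)=\exp\bigl(-t^2/(1-t^2)\bigr)$ for $|t|<1$, and $b(t)=0$ otherwise. Fix a smooth function $\rho\colon\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
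\[
f(r)=\int_0^rb(t/\eps)\,dt,\qquad h(r)=(1-\eps)f'(r)+\eps\rho(\eps r).
\]
We define a metric on $W$ and a unitary connection on $V$ by
\[
g_W=dr^2+f^2\theta^2+\pi^*g_F,\qquad \nabla^V\tau=ih\,\theta\otimes\tau .
\]
Both extend smoothly over the zero section, because near $r=0$ the function $f$ is odd with $f'(0)=1$, and $h$ is even with $h(0)=1$. For $r\ge\eps$ the function $f$ is the constant $a=\eps\int_0^1b$, and for $r\ge2/\eps$ we have $h=0$. So on a collar $g_W=dr^2+g_{\varphi_a}$ and $\tau$ is parallel.

\subsection{The index term}

\begin{lemma}\label{lem:index}
For small $\eps$, the metric $g_{\varphi_a}$ has positive scalar curvature and $\ind D_W^+=0$.
\end{lemma}

\begin{proof}
All $O$-terms below are uniform on $W$. The fibres of $\pi$ are totally geodesic, with Gauss curvature $K=-f''/f$. For $t\geq0$ we have $-b'(t)\ge2t\,b(t)$, and $f(r)\le r$. Hence
\[
K\ge2f'/\eps^2\ge0 .
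\]
The function $\rho(\eps r)$ varies only where $f=a$, so
\[
|h'|/f\le(1-\eps)K+O(\eps),\qquad 0\le h\le f'+\eps .
\]
Since $f\le\eps$, O'Neill's formula \cite[Corollary 9.37]{Be} gives
\[
\scal(g_W)=s_F+2K-\tfrac12f^2|d\theta|^2=s_F+2K+O(\eps^2).
\]

The Lichnerowicz formula \cite[Theorem D.12]{LM} is $D_W^2=\nabla^*\nabla+\frac14\mathcal R$, where
\[
\mathcal R=\scal(g_W)+2i\,d(h\theta)\cdot{},\qquad d(h\theta)=\frac{h'}f\,dr\wedge f\theta+h\,d\theta .
\]
Clifford multiplication by $dr\wedge f\theta$ has norm $1$. The form $d\theta$ is pulled back from $F$, so Clifford multiplication by it has norm at most a constant $C$ independent of $\eps$. Therefore
\begin{align*}
\mathcal R&\ge s_F+2K-2(1-\eps)K-2Cf'-O(\eps)\\
&\ge s_F+(4/\eps-2C)f'-O(\eps),
\end{align*}
which is positive for small $\eps$.

On the collar $\mathcal R=\scal(g_{\varphi_a})$. This proves the first claim and shows that the boundary operator is invertible. By \cite[Section 3]{APS}, $\ind D_W^+$ then equals the $L^2$-index on $W$ with an infinite cylinder attached. As $\mathcal R>0$, that manifold has no nonzero $L^2$ harmonic spinors.
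\end{proof}

\subsection{\texorpdfstring{Computing $\bar\nu$ and $\xi$}{Computing the invariants}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\eps$ as in Lemma \ref{lem:index}. Identify $V$ isometrically with the vertical tangent bundle of $(W,g_W)$ by the orientation-preserving map $\tau\mapsto\partial_r$. This map is smooth across the zero section, since $f(r)/r$ is smooth and even with value $1$ at $0$. Choose an $SU(3)$-connection $\nabla^F$ on $TF$, and put
\[
\nabla=\nabla^V\oplus\pi^*\nabla^F .
\]
On a collar $\nabla$ is a product connection preserving $\partial_r$, $\theta$, $\omega$ and $\Omega$. So it is adapted to $\varphi_a$.

The Chern form $u=-\frac1{2\pi}d(h\theta)$ of $\nabla^V$ vanishes near $\partial W$ and has integral $h(0)=1$ over each fibre. It is thus a Thom form, and it restricts to $c$ on the zero section. By the Thom isomorphism, the intersection form on $H^4(W,\partial W)$ is the form of Lemma \ref{lem:coh}. Hence
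\[
\sigma(W)=0,\qquad\int_Wu^4=\int_Fc^3=m .
\]

Let $\alpha=\pi^*p_1(\nabla^F)$. Since $\dim F=6$, we have $\alpha^2=0$ and
\[
p_1(\nabla)=u^2+\alpha,\qquad p_2(\nabla)=u^2\alpha .
\]
By Lemma \ref{lem:coh} the form $\alpha$ is exact. So $\int_Wu^2\alpha=0$, and $u^2$ represents $p_1(W)$. It follows that
\[
\int_WP(\nabla)=-\frac m8,\qquad\int_Wp_1(\nabla)u^2=m,\qquad p_1^2[W]=m .
\]
Proposition \ref{prop:cob} and Lemma \ref{lem:index} now give
\[
\bar\nu(\varphi_a)=-\frac m8+\frac m4-\frac m8=0,\qquad
\xi(\varphi_a)=-\frac{7m}8+\frac{3m}8=\frac32kl(k+l).
\]
As $\varphi_a$ has positive scalar curvature, $\nu(\varphi_a)\equiv\bar\nu(\varphi_a)=0$.

By Lemma \ref{lem:path}, every homogeneous $\varphi$ with the chosen orientation is homotopic to $\varphi_a$. This proves (2). If $\varphi$ has positive scalar curvature, the homotopy can be chosen to preserve this condition, so $\bar\nu(\varphi)=0$. Applying this to $(-k,-l)$ covers the other orientation, and (1) follows.
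\end{proof}

\begin{remark}\label{rmk:sign}
In the basis $e_1,\dots,e_7$ of \cite[Section 4.1]{Al} we have $dz_j=e^j+ie^{j+4}$, and $\theta$ is a negative multiple of $e^4$. For a suitable $a$,
\[
\varphi_a=e^{123}+e^{145}-e^{167}+e^{246}+e^{257}+e^{347}-e^{356}.
\]
This is the form of \cite[Section 4.3]{Al} with all scale parameters $1$ and angle $0$. It induces the orientation $-e^{1\dots7}$. The appendix of \cite{Al} integrates with $+e^{1\dots7}$, for which we obtain $\xi=-\frac32kl(k+l)$. The discrepancy appears to come from a sign in \cite[Section A.2]{Al}, where the product of $-\frac1{720}$ and $-3kl(k+l)$ is entered as $-\frac1{240}kl(k+l)$. The applications in \cite{Al} that distinguish $G_2$-structures do not depend on this overall sign.
\end{remark}

\begin{ex}
The space $N_{1,1}$ provides a check. Let $W'$ be the unit disc bundle of $T^*\mathbb{CP}^2$ with its complex orientation. Blowing up the zero section gives a disc bundle over $F$ with $\int_Fc^3=-6$, so $\partial W'$ is $N_{1,1}$ with our orientation. The Calabi hyperk\"ahler metric gives $W'$ an $SU(3)$-invariant $Spin(7)$-structure, so $n=0$ for the induced $G_2$-structure. From $\chi(W')=3$, $\sigma(W')=1$ and $p_1^2[W']=12$ we get $\nu=0$ and $\xi=21+\frac92-\frac{45}2=3$, in agreement with Theorem \ref{thm:main}.
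\end{ex}

\begin{remark}
The intrinsic formula \cite[Theorem 1]{Al} also follows from Section \ref{sect2}. If $p_1(\LC)=d\gamma$ on $M$, then $p_1^2[W]=\int_Wp_1(\LC)^2-\int_Mp_1(\LC)\wedge\gamma$ by Stokes' theorem. Insert this and \eqref{eq:trans}, whose proof needs only an orientation of $W$, into \eqref{eq:xi}. By \eqref{eq:P} and the signature formula of \cite{APS},
\[
\xi(\varphi)=14\int_M\zeta^*\psi(\LC)+\frac{45}2\eta(B_M)-\frac38\int_Mp_1(\LC)\wedge\gamma .
\]
\end{remark}

\end{document}
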